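\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,graphicx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Sem}{\mathcal{S}}
\newcommand{\EL}{\ensuremath{\mathcal{EL}_\bot}}
\newcommand{\cls}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\NL}{\cls{NL}}
\newcommand{\PT}{\cls{P}}
\newcommand{\NP}{\cls{NP}}
\newcommand{\coNP}{\cls{coNP}}
\newcommand{\DP}{\cls{DP}}
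\newcommand{\SigP}{\cls{\Sigma_2^P}}
\newcommand{\PiP}{\cls{\Pi_2^P}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Sup}{\operatorname{Sup}}
\newcommand{\Lit}{\operatorname{Lit}}
\newcommand{\Clash}{\operatorname{Clash}}
\newcommand{\Total}{\operatorname{Total}}
\newcommand{\by}[1]{\,{\scriptsize(#1)}}

\title{ABox Abduction under Repair Semantics:\\
A Short Proof of the Complexity Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
ABox abduction asks which facts could be added to a knowledge base so that an
observation follows. Haak, Koopmann, Mahmood and Turhan classified the
complexity of this task for inconsistent DL-Lite and \EL{} knowledge bases under
brave and AR semantics. We give a short proof of their whole classification.
All 39 lower bounds come from five small constructions, each of which describes
a propositional Horn theory about one individual. A variant of one construction
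also settles the case they left open: verifying that a brave hypothesis in \EL{}
has the least possible number of conflicts is \cls{coNP^{PP}}-complete.
\end{abstract}

\section{Introduction}

In abductive reasoning, one is given some background knowledge and an observation
that does not follow from it, and one looks for a \emph{hypothesis} that closes
the gap. In \emph{ABox abduction}, the background is a description logic knowledge
base (KB) and the hypothesis is a set of facts~\cite{COSS13}. If the data
contradict the ontology, classical entailment is useless, and one can reason over
\emph{repairs}, the maximal consistent subsets of the data. \emph{Brave} semantics
accepts what holds in some repair~\cite{BR13}, and \emph{AR} semantics accepts
what holds in all of them~\cite{LLRRS15}.

\begin{example}
Two sensors report $\mathit{Hot}(s)$ and $\mathit{Cold}(s)$ for a server $s$.
The ontology says
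\[
\mathit{Hot}\sqcap\mathit{Cold}\sqsubseteq\bot,\qquad
\mathit{Hot}\sqcap\mathit{FanStuck}\sqsubseteq\mathit{Down},\qquad
\mathit{PowerCut}\sqsubseteq\mathit{Down}.
\]
The fact $\mathit{PowerCut}(s)$ explains $\mathit{Down}(s)$ under both semantics.
The fact $\mathit{FanStuck}(s)$ does so only under brave semantics, because it
depends on which sensor is believed.
\end{example}

Abduction under a repair semantics was studied by Du et al.~\cite{DWS15}, and
Bienvenu et al.~\cite{BBG19} explained missing answers by the facts that block
them. After a first study~\cite{HKMT25}, Haak et al.~\cite{HKMT26} determined the
complexity of deciding existence of hypotheses, and of verifying them, under a
range of side conditions. Their main result is the following.

\begin{theorem}[Haak et al.~\cite{HKMT26}]\label{thm:main}
Each problem with an entry in Table~\ref{tab} is complete for the class shown, in
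combined complexity. The DL-Lite rows hold both for
$\text{DL-Lite}_{\mathrm{core}}$ and for $\text{DL-Lite}_{\R}$.
\end{theorem}

\begin{table}[ht]
\centering
\resizebox{\textwidth}{!}{%
\begin{tabular}{ll|cccc|ccccc}
\toprule
&&\multicolumn{4}{c|}{\textbf{Existence}}&\multicolumn{5}{c}{\textbf{Verification}}\\
&&general&signature&confining&non-trivial
 &general, $\le$-min&$\subseteq$-min&$\subseteq_c$-min&$\le_c$-min&confining\\
\midrule
DL-Lite&Brave&\NL\by1&\NL\by1&\NL\by1&\NL\by1
 &\NL\by1&\NL\by1&\NL\by1&\NL\by1&\NL\by1\\
&AR&\NL\by1&\coNP\by2&\NL\by1&\coNP\by2
 &\coNP\by2&\DP\by2&\NL\by1&\NL\by1&\NL\by1\\
\EL&Brave&\PT\by1&\NP\by4&\SigP\by4&\NP\by4
 &\NP\by3&\DP\by3&\PiP\by4&--&\DP\by3\\
&AR&\coNP\by3&\SigP\by5&\coNP\by3&\SigP\by5
 &\coNP\by3&\PiP\by5&\coNP\by3&\coNP\by3&\coNP\by3\\
\bottomrule
\end{tabular}}
\caption{The classification. The number in parentheses is the construction that
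gives the lower bound. The empty cell is the subject of Theorem~\ref{thm:count}.}
\label{tab}
\end{table}

The proof in~\cite{HKMT26} uses more than a dozen reductions, and the
sequel~\cite{HKMT26b}, which combines side conditions, builds on them. We give a
shorter proof. It uses no result of these papers and no complexity result about
repair semantics. It rests on three observations.
\begin{enumerate}
\item A reduction can often be arranged so that either no hypothesis exists or
one fact is a hypothesis with every desired property. It then serves many
problems at once.
\item In \EL, disjunction on the left of an axiom can be simulated by auxiliary
symbols that no hypothesis can exploit (Lemma~\ref{lem:union}). A Boolean formula
can then be placed directly in an axiom, and auxiliary symbols never have to be
guarded.
\item In DL-Lite, a set of assertions contains an AR-hypothesis iff one canonical
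subset of it is an AR-hypothesis (Lemma~\ref{lem:sup}). Search thus becomes a
single entailment test.
\end{enumerate}
For instance, \PiP-hardness for subset-minimal AR-hypotheses takes twelve axiom
schemata and three claims in~\cite{HKMT26}. Here it takes one rule added to the
four rules that already give \SigP-hardness of existence. We keep several ideas
from~\cite{HKMT26} and credit them where they occur.

\section{Preliminaries}

We assume the basics of description logics~\cite{BHLS17} and of complexity
theory~\cite{Pap94}. By the Immerman--Szelepcs\'enyi theorem, \NL{} is closed under
complement, and logarithmic space with an \NL{} oracle equals \NL. We reduce from
the following complete problems: directed reachability (\NL); derivability of an
atom from given atoms by rules $u\wedge u'\to v$ (\PT)~\cite{Coo74};
satisfiability (\NP); deciding whether one formula is satisfiable and a second is
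not (\DP); deciding whether a set of clauses is minimally unsatisfiable
(\DP)~\cite{PW88}; and truth of $\exists Y\forall Z\,\varphi$ (\SigP).

\subsection{The Description Logics \EL{} and DL-Lite}

A KB $\langle\T,\A\rangle$ consists of a TBox $\T$ and an ABox $\A$. An ABox is a
finite set of assertions $A(a)$ and $r(a,b)$, with $A$ a concept name and $r$ a
role name. An \EL{} TBox consists of inclusions between concepts built from
concept names, $\top$, $\bot$, $\sqcap$ and $\exists r.C$. A
$\text{DL-Lite}_{\mathrm{core}}$ TBox consists of inclusions $B\sqsubseteq B'$ and
$B\sqsubseteq\neg B'$, where $B,B'$ have the form $A$, $\exists r$ or
$\exists r^-$. In $\text{DL-Lite}_{\R}$, inclusions of these two shapes are also
allowed between roles and their inverses. We prove lower bounds for the first
dialect and upper bounds for the second.

The TBox $\T$ will always be clear from the context. We call an ABox $\B$
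\emph{consistent} if $\langle\T,\B\rangle$ has a model, and we write
$\B\models\alpha$ for $\langle\T,\B\rangle\models\alpha$. A \emph{conflict} is a
subset-minimal inconsistent ABox. We use these standard facts about classical
reasoning.

\begin{fact}\label{fact}
Consistency and entailment of concept assertions are in \PT{} for
\EL~\cite{BBL05} and in \NL{} for DL-Lite~\cite{ACKZ09}. In DL-Lite, a conflict
has at most two elements, and if a consistent ABox entails a concept assertion,
then so does one of its elements alone (see~\cite{BB16}).
\end{fact}

\subsection{Repair Semantics}

A \emph{repair} of $\B$ is a maximal consistent subset of $\B$. We write
$\B\models_{\mathrm{Brave}}\alpha$ if some repair of $\B$ entails $\alpha$, and
$\B\models_{\mathrm{AR}}\alpha$ if every repair does. Each consistent subset
extends to a repair, so $\B\models_{\mathrm{Brave}}\alpha$ iff some consistent
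subset of $\B$ entails $\alpha$. The set of conflicts contained in $\B$ is denoted
by $\Conf(\B)$. It is monotone in $\B$.

\begin{lemma}\label{lem:tests}
In both logics, deciding $\B\models_{\mathrm{Brave}}\alpha$ is in \NP, and
deciding $\B\models_{\mathrm{AR}}\alpha$ or $\Conf(\B)\subseteq\Conf(\B')$ is in
\coNP.
\end{lemma}
\begin{proof}
Repairs and conflicts can be recognised in polynomial time by adding or deleting
one assertion at a time. Guess a repair that entails $\alpha$, a repair that does
not, or a conflict contained in $\B$ but not in $\B'$, respectively.
\end{proof}

\section{ABox Abduction for Inconsistent KBs}

The following definitions are those of~\cite{HKMT26}, with
\emph{conflict-confining} shortened to \emph{confining}.

\begin{definition}
Let $\Sem\in\{\mathrm{Brave},\mathrm{AR}\}$. An \emph{$\Sem$-abduction problem}
consists of an inconsistent KB $\K=\langle\T,\A\rangle$ and a concept assertion
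$\alpha$, the \emph{observation}, with $\A\not\models_\Sem\alpha$. An
\emph{$\Sem$-hypothesis} is an ABox $\Hyp$ over the individuals of $\K$ and
$\alpha$ such that $\A\cup\Hyp\models_\Sem\alpha$. The \emph{new conflicts} of
$\Hyp$ are those in $\Conf(\A\cup\Hyp)\setminus\Conf(\A)$. We call $\Hyp$
\emph{confining} if it has none, and \emph{non-trivial} if $\alpha\notin\Hyp$.

Let $\preceq$ be $\subseteq$ or $\le$, where $\le$ compares cardinalities. A
hypothesis $\Hyp$ is \emph{$\preceq$-minimal} if no hypothesis $\Hyp'$ has
$\Hyp'\prec\Hyp$. It is \emph{$\preceq_c$-minimal} if no hypothesis $\Hyp'$ has
$\Conf(\A\cup\Hyp')\prec\Conf(\A\cup\Hyp)$.
\end{definition}

The \emph{existence problem} asks for a hypothesis with the stated property. In
the signature variant, the input includes a set $\Sigma$ of concept, role and
individual names, and the hypothesis may use only these. The \emph{verification
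problem} asks whether a given ABox is a hypothesis with the stated property. The
conditions that $\K$ is inconsistent and that $\A\not\models_\Sem\alpha$ are a
\emph{promise}: algorithms may assume them, and reductions must ensure them.

From now on, all ABoxes use only the individuals of $\K$ and $\alpha$, which is
trivial to check. An assertion whose concept or role name occurs in neither $\K$
nor $\alpha$ has no effect on consistency or on the entailment of $\alpha$. When
we search for a hypothesis, we therefore consider only the polynomially many
assertions over the names of $\K$ and $\alpha$.

\subsection{The Role of the Trivial Hypothesis}

Call an ABox $\B$ \emph{safe} if $\R\cup\B$ is consistent for every consistent
$\R\subseteq\A$.

\begin{lemma}\label{lem:triv}
For every abduction problem, the following hold.
\begin{enumerate}
\item An ABox $\Hyp$ is confining iff $\Hyp\setminus\A$ is safe.
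\item A Brave-hypothesis exists iff $\{\alpha\}$ is consistent, and then
$\{\alpha\}$ is one.
\item An AR-hypothesis exists iff $\{\alpha\}$ is safe, and then $\{\alpha\}$ is a
confining one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\R\subseteq\A$ is consistent and $\R\cup(\Hyp\setminus\A)$ is not, then
any conflict in the latter set is new. Conversely, if $\C$ is a new conflict, then
its proper subset $\R=\C\cap\A$ is consistent, and
$\R\cup(\Hyp\setminus\A)\supseteq\C$ is not.

(2) If a consistent ABox entails $\alpha$, then $\{\alpha\}$ is consistent. If
$\{\alpha\}$ is consistent, it is a consistent subset of $\A\cup\{\alpha\}$ that
entails $\alpha$.

(3) Let $\Hyp$ be an AR-hypothesis. Every consistent $\R\subseteq\A$ extends to a
repair of $\A\cup\Hyp$. That repair entails $\alpha$, so $\R\cup\{\alpha\}$ is
consistent. Conversely, if $\{\alpha\}$ is safe, then by maximality every repair
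of $\A\cup\{\alpha\}$ contains $\alpha$, and $\{\alpha\}$ is confining by (1).
\end{proof}

Parts (2) and (3) are essentially from~\cite{HKMT26}. There, the criterion in (3)
is that $\{\alpha\}$ is confining. Safety is the same condition when
$\alpha\notin\A$, and it remains correct when $\alpha\in\A$.

\begin{corollary}\label{cor:triv}
\begin{enumerate}
\item The $\le$-minimal hypotheses are exactly the hypotheses of size one. A
confining hypothesis of size one is minimal in all four senses.
\item Under AR, general and confining existence, and $\subseteq_c$-minimal and
$\le_c$-minimal verification, all reduce to verification of confining hypotheses.
\end{enumerate}
\end{corollary}
\begin{proof}
The empty set is not a hypothesis, by the promise, while $\{\alpha\}$ is one if
any exists. Also, $\Conf(\A)\subseteq\Conf(\A\cup\Hyp)$ for every $\Hyp$. This
gives (1). Under AR, a hypothesis exists iff $\{\alpha\}$ is a confining
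hypothesis. In that case $\Conf(\A)$ is attained, so the $\preceq_c$-minimal
hypotheses are exactly the confining ones.
\end{proof}

\paragraph{Conventions for lower bounds.}
Every construction has a single individual $a$, and we write a concept name $P$
for the assertion $P(a)$. The observation is $G$ unless stated otherwise. For a
set $X$ of propositional variables, $\Lit(X)=\{x,\bar x\mid x\in X\}$ is regarded
as a set of concept names. A \emph{clash} is a pair $\{x,\bar x\}$, and an
\emph{assignment} of $X$ is a maximal clash-free subset of $\Lit(X)$. Sets of
variables are non-empty unless stated otherwise, and $E,G,P,Q,w$ are fresh.

\section{The Case of DL-Lite}

An assertion $\beta$ is a \emph{support} if $\{\beta\}$ is consistent and entails
$\alpha$. Let $\Sup(\B)$ be the set of supports in $\B$. By Fact~\ref{fact}, a
consistent ABox entails $\alpha$ iff it contains a support. The first two parts of
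the next lemma correspond to observations in~\cite{HKMT26}. The third replaces the
repair-by-repair criterion used there.

\begin{lemma}\label{lem:sup}
For a DL-Lite abduction problem under the respective semantics, the following hold.
\begin{enumerate}
\item $\Hyp$ is a Brave-hypothesis iff it contains a support.
\item A confining $\Hyp$ is an AR-hypothesis iff $\Hyp\setminus\A$ contains a support.
\item Some subset of an ABox $\B$ is an AR-hypothesis iff $\Sup(\B)$ is one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An ABox bravely entails $\alpha$ iff it contains a support, and $\A$ contains
none by the promise.

(2) Since $\Hyp\setminus\A$ is safe, the repairs of $\A\cup\Hyp$ are the sets
$\R\cup(\Hyp\setminus\A)$ with $\R$ a repair of $\A$. By the promise, one such
$\R$ contains no support.

(3) Let $\Hyp\subseteq\B$ be a hypothesis and $\R$ a repair of $\A\cup\Sup(\B)$.
We show that $\R$ contains a support. This is clear if $\R\not\subseteq\A$.
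Otherwise, extend $\R$ to a repair of $\A\cup\Hyp$, which contains some support
$\beta$. Then $\beta\in\A\cup\Sup(\B)$ and $\R\cup\{\beta\}$ is consistent, so
$\beta\in\R$ by maximality. The converse is trivial.
\end{proof}

\begin{theorem}\label{thm:lite-upper}
The upper bounds in the DL-Lite rows of Table~\ref{tab} hold.
\end{theorem}
\begin{proof}
A logspace machine with an \NL{} oracle can recognise supports. It can also list
the conflicts of an ABox, since they have at most two elements. So it can test
confinement, and it can compare two sets of conflicts by inclusion or by size.

\emph{Brave.} By Lemma~\ref{lem:sup}(1), the machine can recognise hypotheses, and
every hypothesis contains one of size one. Passing to a subset preserves
non-triviality and the signature restriction, and it adds no conflict. Hence it
suffices to try all singletons, as solutions of an existence problem or as
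counterexamples to minimality. All problems are thus in \NL.

\emph{AR.} By Lemma~\ref{lem:sup}(2), the machine can recognise confining
hypotheses. With Corollary~\ref{cor:triv}(2), this gives the five \NL{} entries.
General and $\le$-minimal verification are in \coNP{} by Lemma~\ref{lem:tests} and
Corollary~\ref{cor:triv}(1). For signature-restricted or non-trivial existence,
let $\B$ be the set of all permitted assertions and test whether $\Sup(\B)$ is a
hypothesis. Finally, $\Hyp$ is a $\subseteq$-minimal hypothesis iff it is a
hypothesis (in \coNP) and none of the sets $\Sup(\Hyp\setminus\{\beta\})$,
$\beta\in\Hyp$, is one (in \NP). This is a \DP{} condition.
\end{proof}

All \NL{} lower bounds follow from one variant of the reachability encodings
in~\cite{HKMT26}.

\begin{construction}\label{c:reach}
Given a directed graph with vertices $s$ and $t$, let $\A=\{t\}$ and take the axioms
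\[
P\sqsubseteq G,\qquad G\sqsubseteq s,\qquad
u\sqsubseteq v\ \text{ for each edge }(u,v),\qquad t\sqsubseteq\neg t.
\]
\end{construction}

\begin{theorem}\label{thm:reach}
All problems marked (1) in Table~\ref{tab} are hard for their classes.
\end{theorem}
\begin{proof}
The ABox is inconsistent and its only repair is $\emptyset$, so the promise holds
under both semantics. If $t$ is reachable from $s$, then $\{G\}$ is inconsistent,
and there is no hypothesis at all. Otherwise $\{P\}$ is the only repair of
$\{t,P\}$, and $\{t\}$ is the only conflict. Under both semantics, $\{P\}$ is then
a non-trivial confining hypothesis over $\Sigma=\{P,a\}$, and it is minimal in all
four senses by Corollary~\ref{cor:triv}(1). So non-reachability reduces in
logarithmic space to every DL-Lite problem in the table.

For \EL, replace the edges by rules $u\sqcap u'\sqsubseteq v$, use
$G\sqsubseteq s$ for every given atom $s$, and write the last axiom as
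$t\sqsubseteq\bot$. By the same argument, a hypothesis exists iff $t$ is not
derivable. This is \PT-hard to decide.
\end{proof}

The next construction is the one that \cite{HKMT26} uses for non-trivial
hypotheses, written for clauses. We show that it covers the other four problems
as well. The link to minimal unsatisfiability also appears in~\cite{HKMT26}, there
through an encoding from~\cite{BBG19}.

\begin{construction}\label{c:cnf}
Given a set $\varphi$ of clauses over $X$, let $\A=\Lit(X)$ and take the axioms
\[
x\sqsubseteq\neg\bar x\quad(x\in X),\qquad
C_c\sqsubseteq G\quad(c\in\varphi),\qquad
C_c\sqsubseteq\neg\ell\quad(\ell\in c\in\varphi).
\]
For $\psi\subseteq\varphi$, let $\Hyp_\psi=\{C_c\mid c\in\psi\}$.
\end{construction}

\begin{theorem}\label{thm:cnf}
All problems marked (2) in Table~\ref{tab} are hard for their classes.
\end{theorem}
\begin{proof}
A repair of $\A\cup\Hyp_\psi$ fails to entail $G$ iff it contains no $C_c$. Such
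repairs are exactly the assignments of $X$ to which no $C_c$ with $c\in\psi$ can
be added, that is, the models of $\psi$. Thus
\[
\A\cup\Hyp_\psi\models_{\mathrm{AR}}G\quad\text{iff}\quad\psi\text{ is unsatisfiable.}
\]
The case $\psi=\emptyset$ shows that the promise holds. Up to elements of $\A$,
the non-trivial candidates are the sets $\Hyp_\psi$. These are also the ABoxes
over $\Sigma=\Hyp_\varphi\cup\{a\}$. So a hypothesis of either kind exists iff
$\varphi$ is unsatisfiable. Moreover, $\Hyp_\varphi$ is a $\subseteq$-minimal
hypothesis iff $\varphi$ is minimally unsatisfiable.

For general and $\le$-minimal verification, add a fresh variable $x_0$ to every
clause, and then add the unit clause $d=\{\bar x_0\}$. The resulting set $\varphi'$
is equisatisfiable with $\varphi$, and $\varphi'\setminus\{d\}$ is satisfiable.
Apply the construction to $\varphi'$ and put $\Hyp_{\varphi'\setminus\{d\}}$ into
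the ABox. The promise still holds, and the singleton $\{C_d\}$ is a hypothesis iff
$\varphi$ is unsatisfiable.
\end{proof}

\section{The Case of \EL}

\begin{theorem}\label{thm:el-upper}
The upper bounds in the \EL{} rows of Table~\ref{tab} hold.
\end{theorem}
\begin{proof}
General Brave existence is a consistency test by Lemma~\ref{lem:triv}(2). By
Lemma~\ref{lem:tests} and Corollary~\ref{cor:triv}(1), general and $\le$-minimal
verification are in \NP{} for Brave and in \coNP{} for AR. Confinement adds a
\coNP{} test, giving \DP{} and \coNP. Corollary~\ref{cor:triv}(2) then gives the
other four \coNP{} entries.

For the remaining existence problems, guess a hypothesis and verify it. This is in
\SigP, and it is in \NP{} for signature-restricted or non-trivial
Brave-hypotheses. Under Brave, the statement that some proper subset of $\Hyp$ is
a hypothesis is in \NP, so $\subseteq$-minimal verification is in \DP. For the two
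\PiP{} entries, decide the complement: guess $\Hyp'$, and check with an \NP{}
oracle that $\Hyp$ is not a hypothesis or that $\Hyp'$ is a better one.
\end{proof}

For the lower bounds we extend the language. A \emph{positive concept} is built
from concept names with $\sqcap$ and $\sqcup$. A \emph{rule} has the form
$F\sqsubseteq A$ or $F\sqsubseteq\bot$, where $F$ is a positive concept and $A$ a
concept name. The next lemma removes $\sqcup$ by naming subformulas, in the manner
of Tseitin. It uses existential restrictions as the names, because they cannot be
asserted usefully when there is only one individual. This last idea comes from the
treatment of non-trivial hypotheses in~\cite{HKMT26}.

\begin{lemma}\label{lem:union}
From a set $\T$ of rules one can compute in polynomial time an \EL{} TBox $\T^*$,
with no additional concept names, such that:
\begin{enumerate}
\item $\T$ and $\T^*$ agree on which sets of concept assertions about $a$ are
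consistent, and on which concept assertions about $a$ these sets entail;
\item $\{r(a,a)\}$ is inconsistent with $\T^*$ for every role name $r$ of $\T^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each subconcept $D=D_1\sqcup D_2$ in $\T$, take a fresh role name $r_D$ and
let $D^*=\exists r_D.\top$. Let $A^*=A$ for concept names and
$(F_1\sqcap F_2)^*=F_1^*\sqcap F_2^*$. To obtain $\T^*$, replace each left-hand
side $F$ by $F^*$ and add, for each such $D$,
\[
D_1^*\sqsubseteq D^*,\qquad D_2^*\sqsubseteq D^*,\qquad
\exists r_D.D^*\sqsubseteq\bot.
\]
The last axiom gives (2). By induction, $\T^*$ entails $F\sqsubseteq F^*$ for
every subconcept $F$ of a left-hand side. So every model of $\T^*$ is a model of
$\T$.

Conversely, given a model $\mathcal I$ of $\T$, define $\mathcal J$ on the domain
$\{a,b\}$. The element $a$ has the same concept names as in $\mathcal I$, and $b$
has none. Let $r_D^{\mathcal J}$ be $\{(a,b)\}$ if $a$ satisfies $D$ in
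$\mathcal I$, and empty otherwise. Then no $F^*$ holds at $b$, and $F^*$ holds at
$a$ iff $F$ holds at $a$ in $\mathcal I$. So $\mathcal J$ is a model of $\T^*$
with the same concept assertions about $a$ as $\mathcal I$. This proves (1).
\end{proof}

An assertion that is inconsistent by itself lies in no repair. Deleting it from a
hypothesis leaves the repairs unchanged and adds no conflict. By (2), role
assertions can therefore be ignored whenever we look for a hypothesis, or for a
better one. By (1), \emph{we may then use sets of rules as TBoxes and sets of
concept names as hypotheses}. Consistency and entailment are decided by
propositional forward chaining.

We take Boolean formulas to be constant-free and in negation normal form, and we
read them as positive concepts over literals. We write $\bar\varphi$ for the
negation normal form of $\neg\varphi$. Since positive concepts are monotone, a
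clash-free set of literals makes $\varphi$ true only if every assignment extending
it does. Let
\[
\Clash(X)=\bigsqcup_{x\in X}(x\sqcap\bar x),\qquad
\Total(X)=\bigsqcap_{x\in X}(x\sqcup\bar x).
\]

Our first use of this language merges the two \DP-hardness arguments for \EL{}
in~\cite{HKMT26}, and gives nine further entries.

\begin{construction}\label{c:dp}
Given formulas $\varphi$ and $\chi$ over $X$, let $\A=\Lit(X)$ and take the rules
\[
\Clash(X)\sqsubseteq\bot,\qquad
P\sqcap Q\sqcap\varphi\sqsubseteq G,\qquad
P\sqcap\chi\sqsubseteq G,\qquad
Q\sqcap\chi\sqsubseteq\bot.
\]
\end{construction}

\begin{theorem}\label{thm:dp}
All problems marked (3) in Table~\ref{tab} are hard for their classes.
\end{theorem}
\begin{proof}
The repairs of $\A$ are the assignments of $X$, and they entail neither $G$ nor
$Q$. So the promise holds for both observations under both semantics.

If $\chi$ has a model $\tau$, then $\tau\cup\{P\}$ is consistent and entails $G$,
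while $\tau\cup\{Q\}$ is inconsistent. So $\{P\}$ is a Brave-hypothesis for $G$,
and neither $\{Q\}$ nor $\{P,Q\}$ is safe.

If $\chi$ is unsatisfiable, the last two rules never apply to a clash-free set.
Then $\{Q\}$ and $\{P,Q\}$ are safe. No proper subset of $\{P,Q\}$ is a
Brave-hypothesis for $G$, and $\{P,Q\}$ is one iff $\varphi$ is satisfiable.

The two cases yield all the bounds.
\begin{itemize}
\item The singleton $\{P\}$ is a Brave-hypothesis for $G$ iff $\chi$ is
satisfiable. This gives \NP-hardness of general and $\le$-minimal verification.
\item The set $\{P,Q\}$ is a $\subseteq$-minimal Brave-hypothesis for $G$ iff it
is a confining one iff $\varphi$ is satisfiable and $\chi$ is not. This gives both
\DP{} bounds.
\item Take $Q$ as the observation under AR, and apply Lemma~\ref{lem:triv}(3). If
$\chi$ is satisfiable, no hypothesis exists. Otherwise $\{Q\}$ is a confining
hypothesis, minimal in all four senses. This gives all seven \coNP{} bounds.
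\qedhere
\end{itemize}
\end{proof}

The last two constructions start from $\Phi=\exists Y\forall Z\,\varphi$. An
assignment $\sigma$ of $Y$ is a \emph{witness} if $\sigma\cup\tau$ satisfies
$\varphi$ for every assignment $\tau$ of $Z$. As in~\cite{HKMT26}, the hypothesis
chooses $\sigma$ and the repairs choose $\tau$. The following also comes from
there: to keep the trivial hypothesis from being confining, we let it conflict
with a fact that is absent from every repair in which the observation is derived.

\begin{construction}\label{c:brave}
Let $\A=\Lit(Z\cup\{w\})$, where $Z$ may be empty, and take the rules
\begin{align*}
\Clash(Y\cup Z\cup\{w\})&\sqsubseteq\bot, & w\sqcap\Total(Y)&\sqsubseteq G,\\
\bar w\sqcap G&\sqsubseteq\bot, & \Total(Y)\sqcap\bar\varphi&\sqsubseteq\bot.
\end{align*}
\end{construction}

\begin{theorem}\label{thm:brave}
All problems marked (4) in Table~\ref{tab} are hard for their classes.
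\end{theorem}
\begin{proof}
No subset of $\A$ makes $\Total(Y)$ true. So such a subset is consistent iff it is
clash-free, and then it does not entail $G$. Hence the promise holds. We note
three facts about Brave-hypotheses.
\begin{itemize}
\item[(a)] $\{G\}$ is a hypothesis, and its only new conflict is $\{\bar w,G\}$.
\item[(b)] A hypothesis without $G$ contains a consistent assignment of $Y$.
Indeed, a consistent set that derives $G$ is clash-free and makes $\Total(Y)$
true.
\item[(c)] An assignment $\sigma$ of $Y$ is safe iff it is a witness, and then it
is a hypothesis. To see this, let $\R\subseteq\A$ be clash-free. The set
$\sigma\cup\R$ derives $G$ only if $w\in\R$, and then $\bar w\notin\R$. So it is
inconsistent iff it makes $\bar\varphi$ true, and some $\R$ achieves this iff
$\sigma$ is not a witness. If $\sigma$ is safe, then $\sigma\cup\{w\}$ is
consistent and entails $G$.
\end{itemize}
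A confining hypothesis omits $G$ by (a), so it contains an assignment of $Y$ by
(b). This assignment is safe by Lemma~\ref{lem:triv}(1). By (c), a confining
hypothesis therefore exists iff $\Phi$ is true. This gives \SigP-hardness.

Since $\{G\}$ has exactly one new conflict, it is $\subseteq_c$-minimal iff no
confining hypothesis exists, that is, iff $\Phi$ is false. This gives
\PiP-hardness.

Finally, let $Z=\emptyset$. The consistent assignments of $Y$ are then the models
of $\varphi$, which are the witnesses. By (b) and (c), a non-trivial hypothesis
exists iff one over $\Sigma=\Lit(Y)\cup\{a\}$ exists iff $\varphi$ is satisfiable.
This gives both \NP{} bounds.
\end{proof}

Under AR, the variable $w$ splits the repairs into two families. Those with $w$
evaluate $\varphi$, and those with $\bar w$ check that the hypothesis is
clash-free. Splitting the repairs, and adding a rule that fires only on the full
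candidate, are both ideas from the \PiP-hardness proof in~\cite{HKMT26}.

\begin{construction}\label{c:ar}
Let $\A=\Lit(Z\cup\{w\})\cup\{E\}$ and take the rules
\begin{align*}
\Clash(Z\cup\{w\})&\sqsubseteq\bot, & E&\sqsubseteq G,\\
E\sqcap(w\sqcup\Clash(Y))&\sqsubseteq\bot, &
w\sqcap\Total(Y)\sqcap\varphi&\sqsubseteq G.
\end{align*}
\end{construction}

\begin{theorem}\label{thm:ar}
All problems marked (5) in Table~\ref{tab} are hard for their classes.
\end{theorem}
\begin{proof}
Let $\Hyp\subseteq\Lit(Y)$. The repairs of $\A\cup\Hyp$ that contain $E$ entail
$G$. The other repairs are the sets $\Hyp\cup\tau$, with $\tau$ an assignment of
$Z\cup\{w\}$, to which $E$ cannot be added. That is, $w\in\tau$ or $\Hyp$ contains
a clash.

If $\Hyp$ contains a clash, any $\tau$ with $\bar w\in\tau$ gives a repair that
does not entail $G$. If $\Hyp$ is clash-free, only the $\tau$ with $w\in\tau$
occur, and these repairs all entail $G$ iff $\Hyp$ is a witness. Hence
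\[
\A\cup\Hyp\models_{\mathrm{AR}}G\quad\text{iff}\quad\Hyp\text{ is a witness.}
\]
The case $\Hyp=\emptyset$ shows that the promise holds. Up to elements of $\A$,
the non-trivial candidates are the subsets of $\Lit(Y)$. These are also the ABoxes
over $\Sigma=\Lit(Y)\cup\{a\}$. Both \SigP{} bounds follow.

Now add the rule $\bigsqcap\Lit(Y)\sqsubseteq G$. It changes no repair, since $G$
occurs on no left-hand side, and it never applies if $\Hyp\subsetneq\Lit(Y)$. It
makes $\Lit(Y)$ a hypothesis, because every repair without $E$ contains all of
$\Hyp$. Witnesses are proper subsets of $\Lit(Y)$, so this hypothesis is
$\subseteq$-minimal iff $\Phi$ is false. This gives \PiP-hardness.
\end{proof}

Theorems~\ref{thm:lite-upper} and~\ref{thm:el-upper} give all upper bounds of
Table~\ref{tab}, and Theorems~\ref{thm:reach}, \ref{thm:cnf}, \ref{thm:dp},
\ref{thm:brave} and~\ref{thm:ar} give all lower bounds. This completes the proof
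of Theorem~\ref{thm:main}.

\medskip
For the empty cell, Haak et al.~\cite{HKMT26} observe \PiP-hardness and membership
in \cls{PSPACE}, and they point out that counting seems to be needed. We know of
no later solution. Construction~\ref{c:brave} can be made to count.

\begin{theorem}\label{thm:count}
For \EL, verification of $\le_c$-minimal Brave-hypotheses is
\cls{coNP^{PP}}-complete.
\end{theorem}
\begin{proof}
A \cls{\#P} oracle can count conflicts and decide brave entailment. So by guessing
a better hypothesis we decide the complement in
$\cls{NP^{\#P}}=\cls{NP^{PP}}$.

For hardness, we use the \cls{NP^{PP}}-complete problem
E-MAJSAT~\cite[Theorem~15]{LGM98}: given $\varphi$ over $Y\cup Z$, is there an
assignment $\sigma$ of $Y$ under which more than half of the assignments of $Z$
satisfy $\varphi$? Adding unused variables, we may assume $Y\ne\emptyset$ and
$|Z|\ge2$. Fix $z\in Z$, and replace the last two rules of
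Construction~\ref{c:brave} by
\[
\bar w\sqcap G\sqcap\Total(Z\setminus\{z\})\sqsubseteq\bot,\qquad
\Total(Y)\sqcap\Total(Z)\sqcap\bar\varphi\sqsubseteq\bot.
\]
As before, the promise holds, and every hypothesis contains $G$ or an assignment
of $Y$. The hypothesis $\{G\}$ has $2^{|Z|-1}$ new conflicts, namely
$\{\bar w,G\}$ together with any assignment of $Z\setminus\{z\}$. Every assignment
$\sigma$ of $Y$ is a hypothesis, since $\sigma\cup\{w\}$ is consistent. Its new
conflicts are the sets $\sigma\cup\tau$ that falsify $\varphi$, with $\tau$ an
assignment of $Z$. As $\Conf$ is monotone, $\{G\}$ fails to be $\le_c$-minimal iff
some $\sigma$ has fewer than $2^{|Z|-1}$ falsifying extensions. This is the
E-MAJSAT question.
\end{proof}

\section{Conclusion and Outlook}

The classification of Haak et al.\ follows from a few facts about repairs and from
five propositional constructions, and the same constructions complete it. They
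also give the combined result of~\cite{HKMT26,HKMT26b} that, in \EL, existence of
confining hypotheses that are non-trivial or signature-restricted is
\SigP-complete under both semantics. Membership is by guessing and checking.
Hardness holds because the witnesses in Constructions~\ref{c:brave}
and~\ref{c:ar} have all three properties.

Like Theorem~\ref{thm:main}, our arguments concern combined complexity and exclude
fresh individuals. They place the input in the TBox, so they do not recover the
remark in~\cite{HKMT26} that some DL-Lite lower bounds hold for a fixed TBox.
Whether data complexity admits a similarly short treatment is a natural next
question.

\end{document}
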